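\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\hypersetup{citecolor={blue}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Gorenstein PL cone extensions via amalgamated sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

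\begin{document}

\begin{abstract}
Escobar, Harada and Manon recently attached to two Gorenstein PL cones a new strict dual pair of polyptych lattices, and showed that detropicalizations with convex adapted bases pass from the original lattices to the new ones. We give a short proof of their theorem in full generality. We regard each chart of the extension as a sum of two lattices amalgamated over $\Z$, and the detropicalization as a tensor product over $\K[t]$. Strict duality then follows from one identity for the pairing and from restricting points to the two summands. Multiplicativity of the valuation reduces to the ultrametric inequality for polynomials in one variable.
\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

A polyptych lattice is a collection of lattices glued by piecewise-linear bijections. Escobar, Harada and Manon defined these objects in \cite{EHM-PL} in order to organize families of toric degenerations whose polytopes differ by mutation. In their theory, a strict dual takes the place of the dual lattice, and a detropicalization with a convex adapted basis takes the place of the Laurent polynomial ring with its monomials. Examples carrying all of this structure were worked out in \cite[Section 8]{EHM-PL} and \cite{CEHM}, and by Fujita and Higashitani \cite{FH}. Oda \cite{Oda} related the examples of \cite{CEHM} to log Calabi--Yau surfaces.

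A general way of making new examples from old ones, the \textbf{Gorenstein PL cone extension}, was found by Escobar, Harada and Manon in \cite{EHM-cone}. The purpose of this note is to give a simpler proof of the main result of that paper \cite[Theorems 3.24 and 4.17]{EHM-cone}. Here is a summary; the definitions are in the text.

\medskip
\noindent\textbf{Main Theorem.} (Theorems~\ref{theorem: dual} and~\ref{theorem: main})
For $i=1,2$, let $(\MM_i,\NN_i)$ be a strict dual pair of finite polyptych lattices of rank $r_i\ge2$, and let $\PP_i\subset(\MM_i)_\R$ be a strongly chart-convex Gorenstein PL cone.
\begin{itemize}
\item The cone extension $(\E,\F)$ of these data is a strict dual pair of rank $r_1+r_2-1$.
\item If $\MM_1$ and $\NN_2$ have detropicalizations with convex adapted bases, then
\[
\Aa_\E=(\Aa_{\PP_1}\otimes_\K\Aa_{\NN_2})/(\zeta\otimes1-1\otimes W)
\]
is a detropicalization of $\E$ with an explicit convex adapted basis. Here $\zeta$ is the basis element indexed by the Gorenstein element of $\PP_1$, and $W$ is the sum of those indexed by the inner normals of $\PP_2$. Exchanging $1$ and $2$ gives the same for $\F$.
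\end{itemize}
\medskip

The only earlier proof we know is the original one. There, the charts of $\E$ are spaces of linear functionals on cones, and the chart maps have to be proved bijective. The mutation fan and the loci where points are linear are found by two case analyses, and the Borsuk--Ulam theorem is invoked to show that every point of $\E$ comes from $\F$. The valuation is obtained by pushing filtrations forward to $\Aa_\E$, concatenating them into a quasivaluation of full rank, and ruling out cancellation in products of basis elements.

Our starting point is that $\Aa_\E=\Aa_{\PP_1}\otimes_{\K[t]}\Aa_{\NN_2}$, and that the charts of $\E$ are amalgamated sums in the same way. This replaces the steps above as follows.
\begin{enumerate}
\item The chart maps are bijective by inspection, and chart addition is addition with a carry.
\item One identity shows that the pairing defines points and locates where they are linear. The mutation fan then follows formally (Lemma~\ref{lemma: fan}).
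\item An arbitrary point of $\E$ is recovered from its restrictions to the two summands. This inverts the duality map explicitly over $\Z$.
\item On pure tensors the valuation is the sum of the two given valuations (Lemma~\ref{lemma: tensor}). So it is multiplicative on basis elements, whatever the structure constants are.
\end{enumerate}

The construction, including the algebra and its basis, belongs to \cite{EHM-cone}. So do the addition formula \eqref{eq: addition} and the inequality that \eqref{eq: defect} makes exact; see \cite[Lemma 3.18, Proposition 3.22]{EHM-cone}. Lemma~\ref{lemma: rigid}(1) is a local form of \cite[Lemma 3.7]{EHM-PL}. Adapted bases of tensor products over a field appear in \cite{MY} and \cite[Proposition 6.19]{EHM-PL}, and our passage from basis elements to arbitrary products is the classical leading-term argument. No result of \cite{EHM-cone} is assumed. From \cite{EHM-PL} we take only the basic definitions and two reformulations of them, which are stated where they are used.

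Section~\ref{sec: prelim} contains the definitions and three short lemmas. In Section~\ref{sec: construction} we construct $\E$ and $\F$, prove that they are strictly dual, and check that they are the polyptych lattices of \cite{EHM-cone}. Section~\ref{sec: detrop} treats detropicalizations, and Section~\ref{sec: examples} gives two examples and a question.

\subsection*{Statement on AI Use.} This note, including its proofs, was written by an AI system.

\section{Preliminaries and first lemmas}\label{sec: prelim}

All polyptych lattices here are finite and defined over $\Z$. We recall the terminology of \cite{EHM-PL}.

A \textbf{polyptych lattice} of rank $r$ is a set $\MM$ with finitely many bijections $\pi_\alpha:\MM\to M_\alpha$ onto lattices of rank $r$, the \textbf{charts}, such that the \textbf{mutations} $\pi_\beta\circ\pi_\alpha^{-1}$ are piecewise linear. The set of indices $\alpha$ is denoted $\pi(\MM)$. Gluing the spaces $M_\alpha\otimes\R$ gives $\MM_\R$. Multiplication by non-negative scalars does not depend on the chart, but each chart has its own addition $+_\alpha$.

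A \textbf{PL cone} is a subset of $\MM_\R$ which is a rational polyhedral cone in every chart; faces and fans are also defined chart by chart. The \textbf{mutation fan} $\Sigma(\MM)$ is the coarsest complete fan on whose cones all mutations are linear \cite[Lemma 2.11]{EHM-PL}. On a PL cone where all mutations are linear, the additions $+_\alpha$ coincide and we write $+$.

A \textbf{point} of $\MM$ is a function $p:\MM\to\Z$ such that $p(\lambda m)=\lambda p(m)$ for $\lambda\in\Z_{\ge0}$ and
\begin{equation}\label{eq: point}
p(m)+p(m')=\min_{\alpha\in\pi(\MM)}p(m+_\alpha m')\qquad\text{for all }m,m'.
\end{equation}
The set of points is $\Sp(\MM)$. \textbf{Real points} $p:\MM_\R\to\R$ are defined in the same way with real scalars. A real point is superadditive in every chart. It is linear on each cone of $\Sigma(\MM)$, hence continuous.

\begin{definition}\cite[Definition 4.1]{EHM-PL}\label{definition: dual}
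Let $\MM,\NN$ be polyptych lattices of the same rank, and let $\pr{\cdot}{\cdot}:\MM_\R\times\NN_\R\to\R$ be a real point in each variable. For $\alpha\in\pi(\MM)$ and $\gamma\in\pi(\NN)$ put
\begin{align*}
C_\alpha&:=\{n\in\NN_\R\mid\pr{\cdot}{n}\text{ is linear in the chart }\alpha\},\\
C_\gamma&:=\{m\in\MM_\R\mid\pr{m}{\cdot}\text{ is linear in the chart }\gamma\}.
\end{align*}
Then $(\MM,\NN)$ is a \textbf{strict dual pair} if
\begin{enumerate}
\item[(D-1)] $\mathsf{v}:m\mapsto\pr{m}{\cdot}$ and $\mathsf{w}:n\mapsto\pr{\cdot}{n}$ give bijections $\MM\to\Sp(\NN)$ and $\NN\to\Sp(\MM)$, and
\item[(D-2)] $\alpha\mapsto C_\alpha$ and $\gamma\mapsto C_\gamma$ are bijections onto the sets of maximal cones of $\Sigma(\NN)$ and $\Sigma(\MM)$.
\end{enumerate}
\end{definition}

We have recorded $\mathsf{v}$ and $\mathsf{w}$, with their natural extensions to real coefficients, as a single pairing. Continuity is automatic, since the pairing is bilinear on products of cones of the mutation fans. By (D-2), every $\pr{m}{\cdot}$ and every $\pr{\cdot}{n}$ is linear in some chart.

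\begin{lemma}\label{lemma: rigid}
Two real points $p,q$ of $\MM$ are equal if either
\begin{enumerate}
\item they agree on a non-empty open set $U$, or
\item $p\ge q$, and $q$ is linear in some chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $m_0\in U$. Given $m$, all the sums $m_0+_\alpha\epsilon m$ lie in $U$ for small $\epsilon>0$. So $\epsilon\,p(m)=\min_\alpha p(m_0+_\alpha\epsilon m)-p(m_0)$ is determined by $p|_U$.

(2) In that chart $\varphi=p-q$ is non-negative and superadditive. Hence $0=\varphi(0)\ge\varphi(m)+\varphi(-m)$ forces $\varphi(m)=0$.
\end{proof}

The next lemma spares us any direct computation of a mutation fan.

\begin{lemma}\label{lemma: fan}
Let $\pr{\cdot}{\cdot}:\MM_\R\times\NN_\R\to\R$ be a real point in each variable. Suppose that the sets $C_\alpha$, $\alpha\in\pi(\MM)$, are pairwise distinct full-dimensional PL cones which cover $\NN_\R$, and that all mutations of $\NN$ are linear on each of them. Then they are the maximal cones of $\Sigma(\NN)$.
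\end{lemma}

\begin{proof}
Let $C\subset\NN_\R$ be any PL cone on which all mutations are linear. For $n,n'\in C$, \eqref{eq: point} gives $\pr{\cdot}{n+n'}=\pr{\cdot}{n}+\pr{\cdot}{n'}$. A sum of two superadditive functions is additive if and only if both are. Therefore $n+n'\in C_\alpha$ if and only if $n,n'\in C_\alpha$, which says that $C\cap C_\alpha$ is a face of $C$.

Taking $C=C_\beta$, we see that the $C_\alpha$ are the maximal cones of a complete fan. For general $C$, some $C_\alpha$ meets the relative interior of $C$, and so contains $C$. Hence this fan is the coarsest one on which all mutations are linear.
\end{proof}

For the rest of this section, $(\MM,\NN)$ is a strict dual pair of rank $r$.

\begin{definition}\cite[Definitions 2.10 and 2.12]{EHM-cone}
Let $n_1,\dots,n_s\in\NN$, and put $\Psi:=\min_j\pr{\cdot}{n_j}$. The set $\PP=\{\Psi\ge0\}\subset\MM_\R$, with its \textbf{inner normals} $n_j$, is a \textbf{Gorenstein PL cone} if
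\begin{enumerate}
\item[(P-1)] for each $j$, the set where $\pr{\cdot}{n_j}=0$ and $\pr{\cdot}{n_l}>0$ for all $l\ne j$ is non-empty of codimension $1$, and
\item[(P-2)] there is $g\in\MM$ such that $\pm g$ lie in every cone of $\Sigma(\MM)$ and $\pr{g}{n_j}=1$ for all $j$.
\end{enumerate}
It is \textbf{strongly chart-convex} if no chart image of $\PP$ contains a line.
\end{definition}

Fix such $\PP$ and $g$, and set $d:=\pr{g}{\cdot}$. Then $d(n_j)=1$, and $d$ is linear in every chart of $\NN$ because $g$ lies in every $C_\gamma$. Any $m$ shares a cone of $\Sigma(\MM)$ with $\pm g$. So for $\lambda\in\R$ the element $m+\lambda g$ is the same in all charts, and
\begin{equation}\label{eq: shift}
\pr{m+\lambda g}{n}=\pr{m}{n}+\lambda\,d(n),\qquad\Psi(m+\lambda g)=\Psi(m)+\lambda.
\end{equation}
In particular $\partial\PP=\{\Psi=0\}$, and every $m\in\MM_\R$ has a unique \textbf{normal form}
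\begin{equation}\label{eq: normal form}
m=u+\lambda g,\qquad u\in\partial\PP,\quad\lambda\in\R.
\end{equation}
Here $\lambda=\Psi(m)$, so $u$ and $\lambda$ are integral if $m$ is.

For $\gamma\in\pi(\NN)$ and $1\le j\le s$, consider the rational polyhedral subcone
\[
G_{\gamma,j}:=\{u\in C_\gamma\cap\PP\mid\pr{u}{n_j}=0\}\subset\partial\PP
\]
of $C_\gamma$. We call the pair $(\gamma,j)$ \textbf{admissible} if $\dim G_{\gamma,j}=r-1$.

\begin{lemma}\label{lemma: boundary}
Let $\PP$ be a strongly chart-convex Gorenstein PL cone, and let $r\ge2$.
\begin{enumerate}
\item The cones $G_{\gamma,j}$ with $(\gamma,j)$ admissible are pairwise distinct and cover $\partial\PP$. Every $\gamma$ occurs in an admissible pair.
\item For each $\alpha\in\pi(\MM)$, the function $\Psi(u+_\alpha u')$ on $\partial\PP\times\partial\PP$ is non-negative and not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
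(1) By \eqref{eq: shift}, $G_{\gamma,j}+\R g$ is the part of $C_\gamma$ where $\Psi=\pr{\cdot}{n_j}$, and it is full-dimensional exactly when $(\gamma,j)$ is admissible. For fixed $\gamma$ these finitely many closed cones cover $C_\gamma$, so the full-dimensional ones already do. Thus every $\gamma$ occurs, and intersecting with $\partial\PP$ gives the covering. If two admissible pairs have $G_{\gamma,j}=G_{\gamma',j'}$, then $C_\gamma\cap C_{\gamma'}$ contains a non-empty open set on which $\pr{\cdot}{n_j}=\pr{\cdot}{n_{j'}}$. Hence $\gamma=\gamma'$ by (D-2), and $n_j=n_{j'}$ by Lemma~\ref{lemma: rigid}(1) and (D-1). Then $j=j'$ by (P-1).

(2) As a minimum of superadditive functions, $\Psi$ is superadditive in the chart $\alpha$, which gives non-negativity. If the function vanished identically, then $\Psi$ would be linear in this chart by \eqref{eq: shift} and \eqref{eq: normal form}. Then $\pi_\alpha(\PP)$ would be a half-space, which contains a line since $r\ge2$.
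\end{proof}

\section{Construction of the cone extension by amalgamation}\label{sec: construction}

From now on, for $i=1,2$, we fix a strict dual pair $(\MM_i,\NN_i)$ of rank $r_i\ge2$ and a strongly chart-convex Gorenstein PL cone $\PP_i\subset(\MM_i)_\R$, with $\Psi_i$, $g_i$, $d_i$ as above. The symbols $n_1,\dots,n_s\in\NN_2$ and $G_{\sigma,j}$ refer to $\PP_2$. The letters $u,x,y,v$ denote elements, possibly real, of $\MM_1,\NN_1,\MM_2,\NN_2$ respectively.

\subsection{The polyptych lattices $\E$ and $\F$}

Put
\[
\E_\R:=\partial\PP_1\times(\NN_2)_\R,\qquad\F_\R:=\partial\PP_2\times(\NN_1)_\R,
\]
and let $\E,\F$ be the subsets where both entries are integral. Define a pairing on $\E_\R\times\F_\R$ by
\begin{equation}\label{eq: pairing}
\pr{(u,v)}{(y,x)}:=\pr{u}{x}+\pr{y}{v}+d_1(x)\,d_2(v).
\end{equation}
Let $\pi(\E)$ be the set of triples $a=(\sigma,\tau,j)$, where $\tau\in\pi(\MM_1)$, $\sigma\in\pi(\NN_2)$, and $(\sigma,j)$ is admissible. Writing $M_\tau$ and $N_\sigma$ for the corresponding charts, we set
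\begin{equation}\label{eq: chart}
E_a:=\frac{M_\tau\oplus N_\sigma}{\Z\cdot(\pi_\tau(g_1),-\pi_\sigma(n_j))},\qquad\pi_a(u,v):=[\pi_\tau(u),\pi_\sigma(v)].
\end{equation}
Thus $E_a$ is the sum of the two charts, amalgamated along $g_1=n_j$. We also set
\[
D_a:=G_{\sigma,j}\times C_\tau\subset\F_\R.
\]
Exchanging the indices $1$ and $2$ defines the set $\pi(\F)$ and, for $c\in\pi(\F)$, maps $\pi_c:\F\to F_c$ and subsets $D_c\subset\E_\R$. This exchange preserves \eqref{eq: pairing}, so each statement below also holds with $\E$ and $\F$ interchanged.

\begin{proposition}\label{proposition: charts}
The maps $\pi_a$ make $\E$ a polyptych lattice of rank $r_1+r_2-1$, whose set of real elements is $\E_\R$. For $a=(\sigma,\tau,j)$, and with $k:=\Psi_1(u+_\tau u')\ge0$, we have
\begin{equation}\label{eq: addition}
(u,v)+_a(u',v')=\big((u+_\tau u')-kg_1,\ v+_\sigma v'+_\sigma kn_j\big).
\end{equation}
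The $D_c$, $c\in\pi(\F)$, are pairwise distinct full-dimensional PL cones covering $\E_\R$, and all mutations are linear on each of them.
\end{proposition}

\begin{proof}
Since $d_2(n_j)=1$, the vector divided out in \eqref{eq: chart} is primitive, so $E_a$ is a lattice of rank $r_1+r_2-1$. By \eqref{eq: normal form}, each coset has exactly one representative whose first entry is in $\partial\PP_1$, both over $\Z$ and over $\R$. So $\pi_a$ is bijective, and passing to this representative of a sum gives \eqref{eq: addition}.

By Lemma~\ref{lemma: boundary}(1) and (D-2), the $D_c$ are pairwise distinct and cover $\E_\R$. Each is a rational polyhedral cone of dimension $r_1+r_2-1$ inside a product of cones of $\Sigma(\MM_1)$ and $\Sigma(\NN_2)$, so every $\pi_a$ is linear on it. Hence the $\pi_a(D_c)$ are finitely many full-dimensional rational polyhedral cones covering $E_a\otimes\R$, and every $\pi_{a'}\circ\pi_a^{-1}$ is linear on each. In particular these maps are piecewise linear.
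\end{proof}

\subsection{Strict duality of $\E$ and $\F$}

We first show that the pairing produces points, and then that it produces all of them.

\begin{proposition}\label{proposition: defect}
For $f\in\F_\R$, the function $\pr{\cdot}{f}$ is a real point of $\E$. It is linear in the chart $a$ if and only if $f\in D_a$.
\end{proposition}

\begin{proof}
Positive homogeneity is clear. Let $f=(y,x)$, $e=(u,v)$, $e'=(u',v')$, and substitute \eqref{eq: addition} into \eqref{eq: pairing}. The carry $k$ contributes $-k\,d_1(x)$ to the first term by \eqref{eq: shift}, and $+k\,d_1(x)$ to the third because $d_2$ is linear with $d_2(n_j)=1$. These cancel, leaving
\begin{equation}\label{eq: defect}
\begin{split}
\pr{e+_ae'}{f}-\pr{e}{f}-\pr{e'}{f}
={}&\big[\pr{u+_\tau u'}{x}-\pr{u}{x}-\pr{u'}{x}\big]\\
&+\big[\pr{y}{v+_\sigma v'+_\sigma kn_j}-\pr{y}{v}-\pr{y}{v'}-k\pr{y}{n_j}\big]\\
&+k\pr{y}{n_j}.
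\end{split}
\end{equation}
The two brackets are non-negative by superadditivity, and the last term is non-negative since $y\in\PP_2$. We ask when each of them vanishes for all $e,e'$.

The first bracket is unchanged when $u$ or $u'$ is translated by a multiple of $g_1$. So by \eqref{eq: normal form} it vanishes identically if and only if $x\in C_\tau$. The second vanishes identically if and only if $y\in C_\sigma$; for necessity take $u=u'=0$. The last term vanishes identically if and only if $\pr{y}{n_j}=0$, by Lemma~\ref{lemma: boundary}(2). Together, these conditions say that $f\in D_a$.

Thus $\pr{\cdot}{f}$ is superadditive in every chart, and additive exactly in the charts $a$ with $f\in D_a$. There is such a chart because the $D_a$ cover $\F_\R$, and \eqref{eq: point} follows.
\end{proof}

\begin{proposition}\label{proposition: points}
The map $\F\to\Sp(\E)$, $f\mapsto\pr{\cdot}{f}$, is a bijection.
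\end{proposition}

\begin{proof}
We construct the inverse. Let $p\in\Sp(\E)$. By \eqref{eq: addition}, in every chart $a=(\sigma,\tau,j)$,
\[
(u,0)+_a(0,v)=(u,v),\qquad(0,v)+_a(0,v')=(0,v+_\sigma v').
\]
The first equation gives $p(u,v)=p(u,0)+p(0,v)$. The second shows that $p(0,\cdot)$ is a point of $\NN_2$, since every $\sigma$ occurs in some $a$. By (D-1) and \eqref{eq: normal form} there are unique $y\in\partial\PP_2\cap\MM_2$ and $\delta\in\Z$ with
\[
p(0,v)=\pr{y+\delta g_2}{v}=\pr{y}{v}+\delta\,d_2(v).
\]

Define $q:\MM_1\to\Z$ on normal forms by $q(u+\lambda g_1):=p(u,0)+\lambda\delta$. We claim that $q$ is a point. It is positively homogeneous. For $u,u'\in\partial\PP_1\cap\MM_1$, \eqref{eq: addition} gives
\[
p\big((u,0)+_a(u',0)\big)=p\big((u+_\tau u')-kg_1,\,0\big)+p(0,kn_j)=q(u+_\tau u')+k\pr{y}{n_j}.
\]
The last term is non-negative, and by Lemma~\ref{lemma: boundary}(1) there is an admissible $(\sigma,j)$ with $\pr{y}{n_j}=0$. Taking the minimum over $a$ therefore yields $q(u)+q(u')=\min_\tau q(u+_\tau u')$. Translating $u$ or $u'$ by $\lambda g_1$ adds $\lambda\delta$ to both sides, so this holds for all $u,u'\in\MM_1$, as claimed.

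By (D-1), $q=\pr{\cdot}{x}$ for a unique $x\in\NN_1$, and $d_1(x)=q(g_1)=\delta$. Hence
\[
p(u,v)=\pr{u}{x}+\pr{y}{v}+d_1(x)\,d_2(v)=\pr{(u,v)}{(y,x)}.
\]
Conversely, if we start from $p=\pr{\cdot}{(y',x')}$, then the procedure returns $y=y'$, $\delta=d_1(x')$ and $q=\pr{\cdot}{x'}$, so $x=x'$.
\end{proof}

\begin{theorem}\label{theorem: dual}
With the pairing \eqref{eq: pairing}, $(\E,\F)$ is a strict dual pair of rank $r_1+r_2-1$.
\end{theorem}

\begin{proof}
We use the three propositions for both $\E$ and $\F$. By Proposition~\ref{proposition: defect}, the pairing is a real point in each variable, and its loci of linearity are the $D_a$ and the $D_c$. Proposition~\ref{proposition: points} is (D-1). Proposition~\ref{proposition: charts} and Lemma~\ref{lemma: fan} give (D-2).
\end{proof}

\subsection{Comparison with the original definition}

This subsection serves only to identify $(\E,\F)$ with the pair in \cite{EHM-cone}. The following lemma is \cite[Lemma 2.22]{EHM-cone}; we include a direct proof.

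\begin{lemma}\label{lemma: perfect}
For a strict dual pair $(\MM,\NN)$ and $\alpha\in\pi(\MM)$, the map $M_\alpha\to\operatorname{Hom}(C_\alpha\cap\NN,\Z)$ sending $\pi_\alpha(m)$ to the restriction of $\pr{m}{\cdot}$ is an isomorphism of lattices.
\end{lemma}

\begin{proof}
It is additive by the definition of $C_\alpha$, and injective by Lemma~\ref{lemma: rigid}(1) and (D-1). The two lattices have the same rank, so any $\varphi$ in the target is the restriction of $p=\frac1\ell\pr{m}{\cdot}$ for some $m\in\MM$ and $\ell\ge1$. Given $n\in\NN$, choose a lattice point $n_0$ so deep in $C_\alpha$ that all the $n_0+_\gamma n$ lie in $C_\alpha$. Then $p(n)=\min_\gamma\varphi(n_0+_\gamma n)-\varphi(n_0)\in\Z$. So $p\in\Sp(\NN)$, and $\varphi$ is in the image by (D-1).
\end{proof}

Our sets $\E$ and $\F$ are called $Y$ and $Y^\vee$ in \cite[Section 3]{EHM-cone}. There, $Y$ is identified with a set $X$ by $(u,v)\mapsto(\tilde u,v)$, where $\tilde u=u+d_2(v)g_1$, and the pairing with $(y,x)\in Y^\vee$ is $\pr{\tilde u}{x}+\pr{y}{v}$. By \eqref{eq: shift} this is \eqref{eq: pairing}. The charts there are indexed by the triples $a=(\sigma,\tau,j)$ for which $G_{\sigma,j}+\R g_2$ is full-dimensional, that is, by $\pi(\E)$. The chart map $\kappa_a$ sends $e$ to the restriction of $\pr{e}{\cdot}$ in $\operatorname{Hom}(D_a\cap\F,\Z)$. By Theorem~\ref{theorem: dual} and Lemma~\ref{lemma: perfect}, $\kappa_a$ is $\pi_a$ followed by an isomorphism of lattices. The same holds for $\F$, so the two constructions give the same strict dual pair.

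\section{Detropicalizations of $\E$ and $\F$ as tensor products}\label{sec: detrop}

Let $\K$ be a field and $(\MM,\NN)$ a strict dual pair. Let $P_\NN$ be the semialgebra of functions on $\NN_\R$ generated by $\Sp(\NN)$ under $\min$ and $+$, together with $\infty$. By \cite[Proposition 4.10]{EHM-PL}, the map $m\mapsto\pr{m}{\cdot}$ induces an isomorphism from the canonical semialgebra $S_\MM$ onto $P_\NN$. Like \cite{CEHM,EHM-cone}, we work with $P_\NN$.

\begin{definition}\cite[Definitions 6.3 and 6.5]{EHM-PL}
A \textbf{valuation} on a $\K$-algebra $\Aa$ is a map $\fv:\Aa\to P_\NN$ which takes the value $\infty$ exactly at $0$ and satisfies
\[
\fv(hh')=\fv(h)+\fv(h'),\qquad\fv(h+h')\ge\min\{\fv(h),\fv(h')\},\qquad\fv(\lambda h)=\fv(h)\quad(\lambda\in\K^*).
\]
The pair $(\Aa,\fv)$ is a \textbf{detropicalization} of $\MM$ if $\Aa$ is a Noetherian domain whose Krull dimension is the rank of $\MM$, and every $\pr{m}{\cdot}$ with $m\in\MM$ is a value of $\fv$. A \textbf{convex adapted basis} is a $\K$-basis $\{b_m\}_{m\in\MM}$ of $\Aa$ such that
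\begin{equation}\label{eq: adapted}
\fv\Big(\sum_m\lambda_mb_m\Big)=\min_{\lambda_m\ne0}\pr{m}{\cdot}.
\end{equation}
\end{definition}

As in \cite[Section 4]{EHM-cone}, convex adapted bases are indexed by $\MM$ through their values. For any algebra with a basis indexed by $\MM$, formula \eqref{eq: adapted} defines a map which satisfies all the axioms of a valuation except perhaps multiplicativity. Evaluating at $n\in\NN_\R$ gives a function $\nu:\Aa\to\R\cup\{\infty\}$ to which the usual \textbf{ultrametric principle} applies: if exactly one term of a finite sum has the least value of $\nu$, then the sum has that value.

\begin{lemma}\label{lemma: monomials}
Let $(\Aa_\MM,\fv)$ be a detropicalization of $\MM$ with convex adapted basis $\{b_m\}$.
\begin{enumerate}
\item We have $1\in\K^*b_0$. If $m,m'$ lie in a common cone of $\Sigma(\MM)$, then $b_mb_{m'}\in\K^*b_{m+m'}$.
\item Let $T\subset\NN$ be finite and $\PP=\{m\in\MM_\R\mid\pr{m}{n}\ge0\text{ for all }n\in T\}$. The span $\Aa_\PP$ of the $b_m$ with $m\in\PP\cap\MM$ is a finitely generated subalgebra. In particular, taking $T=\emptyset$, the algebra $\Aa_\MM$ is finitely generated.
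\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\fv(h)=\pr{m_0}{\cdot}$ with $m_0\in\MM$, and that $b_{m_1}$ occurs in $h$. Then $\pr{m_1}{\cdot}\ge\pr{m_0}{\cdot}$ by \eqref{eq: adapted}, so $m_1=m_0$ by Lemma~\ref{lemma: rigid}(2) and (D-1). Thus $h\in\K^*b_{m_0}$. Apply this to $\fv(1)=0$ and to $\fv(b_mb_{m'})=\pr{m}{\cdot}+\pr{m'}{\cdot}=\pr{m+m'}{\cdot}$.

(2) By \eqref{eq: adapted}, $\Aa_\PP=\{h\mid\fv(h)(n)\ge0\text{ for all }n\in T\}$, which is a subalgebra. For each of the finitely many cones $C\in\Sigma(\MM)$, the monoid $C\cap\PP\cap\MM$ is finitely generated by Gordan's lemma. By (1), the basis elements indexed by all these generators generate $\Aa_\PP$.
\end{proof}

We return to the setting of Section~\ref{sec: construction}. Let $(\Aa_{\MM_1},\fv_1)$ and $(\Aa_{\NN_2},\fv_2)$ be detropicalizations with convex adapted bases $\{b_u\}_{u\in\MM_1}$ and $\{b_v\}_{v\in\NN_2}$. Make $\Aa_{\PP_1}$ and $\Aa_{\NN_2}$ into $\K[t]$-algebras by sending $t$ to
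\[
\zeta:=b_{g_1}\qquad\text{and}\qquad W:=b_{n_1}+\dots+b_{n_s}
\]
respectively. The algebra considered in \cite{EHM-cone} is
\begin{equation}\label{eq: algebra}
\Aa_\E:=(\Aa_{\PP_1}\otimes_\K\Aa_{\NN_2})/(\zeta\otimes1-1\otimes W)=\Aa_{\PP_1}\otimes_{\K[t]}\Aa_{\NN_2}.
\end{equation}

\begin{lemma}\label{lemma: basis}
The $b_u$ with $u\in\partial\PP_1\cap\MM_1$ form a $\K[t]$-basis of $\Aa_{\PP_1}$. The elements $b_e:=b_u\otimes b_v$, for $e=(u,v)\in\E$, form a $\K$-basis of $\Aa_\E$.
\end{lemma}

\begin{proof}
Each element of $\PP_1\cap\MM_1$ is uniquely $u+kg_1$ with $u\in\partial\PP_1\cap\MM_1$ and $k\in\Z_{\ge0}$, and $\zeta^kb_u\in\K^*b_{u+kg_1}$ by Lemma~\ref{lemma: monomials}(1). This proves the first claim. It follows that $\Aa_\E$ is a free $\Aa_{\NN_2}$-module on the $b_u\otimes1$, which gives the second.
\end{proof}

Define $\fv_\E:\Aa_\E\to P_\F$ from this basis by \eqref{eq: adapted}. This is the map called $\nu_\E$ in \cite{EHM-cone}. The key step is to compute it on all pure tensors.

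\begin{lemma}\label{lemma: tensor}
Let $f=(y,x)\in\F_\R$ with $\delta:=d_1(x)\ne0$. Let $\nu,\nu_1,\nu_2$ be the evaluations of $\fv_\E,\fv_1,\fv_2$ at $f$, $x$, $y+\delta g_2$ respectively. Then
\[
\nu(\xi\otimes\eta)=\nu_1(\xi)+\nu_2(\eta)\qquad\text{for all }\xi\in\Aa_{\PP_1},\ \eta\in\Aa_{\NN_2}.
\]
\end{lemma}

\begin{proof}
We have $\nu_1(\zeta)=\pr{g_1}{x}=\delta$, and $\nu_2(W)=\Psi_2(y+\delta g_2)=\delta$ by \eqref{eq: adapted}. The numbers $k\delta$ are pairwise distinct, so for every $Q=\sum\lambda_kt^k\in\K[t]$ the ultrametric principle gives
\begin{equation}\label{eq: polynomial}
\nu_1(Q(\zeta))=\min_{\lambda_k\ne0}k\delta=\nu_2(Q(W)).
\end{equation}
Write $\xi=\sum_uQ_u(\zeta)\,b_u$ as in Lemma~\ref{lemma: basis}, so that $\xi\otimes\eta=\sum_ub_u\otimes Q_u(W)\,\eta$. By \eqref{eq: pairing} and \eqref{eq: shift}, $\pr{(u,v)}{f}=\nu_1(b_u)+\nu_2(b_v)$ for $(u,v)\in\E$. Expanding each $Q_u(W)\,\eta$ in the basis $\{b_v\}$, and then using \eqref{eq: polynomial}, we obtain
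\[
\nu(\xi\otimes\eta)=\min_u\big\{\nu_1(b_u)+\nu_2(Q_u(W)\,\eta)\big\}=\min_u\nu_1\big(Q_u(\zeta)\,b_u\big)+\nu_2(\eta).
\]
The summands $Q_u(\zeta)\,b_u$ of $\xi$ involve disjoint sets of basis elements of $\Aa_{\MM_1}$. So the last minimum is $\nu_1(\xi)$ by \eqref{eq: adapted}.
\end{proof}

\begin{theorem}\label{theorem: main}
For $i=1,2$, let $(\MM_i,\NN_i)$ be a strict dual pair of finite polyptych lattices of rank $r_i\ge2$, and let $\PP_i\subset(\MM_i)_\R$ be a strongly chart-convex Gorenstein PL cone. Let $(\E,\F)$ be the strict dual pair of Theorem~\ref{theorem: dual}. Suppose that $\MM_1$ and $\NN_2$ have detropicalizations with convex adapted bases, and let $\Aa_\E$ be the algebra \eqref{eq: algebra}. Then
\begin{enumerate}
\item $\fv_\E:\Aa_\E\to P_\F\cong S_\E$ is a valuation,
\item $(\Aa_\E,\fv_\E)$ is a detropicalization of $\E$, and
\item $\{b_e\}_{e\in\E}$ is a convex adapted basis.
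\end{enumerate}
If $\MM_2$ and $\NN_1$ have detropicalizations with convex adapted bases, then the same holds for $\F$, with the indices $1$ and $2$ exchanged.
\end{theorem}

\begin{proof}
For (1), only multiplicativity needs proof. Call $f\in\F_\R$ generic if the numbers $\pr{e}{f}$, $e\in\E$, are pairwise distinct. For $e\ne e'$, the closed set where $\pr{e}{\cdot}=\pr{e'}{\cdot}$ has empty interior, by Theorem~\ref{theorem: dual} and Lemma~\ref{lemma: rigid}(1). Since $\E$ is countable, generic elements are dense by Baire's theorem.

Fix a generic $f=(y,x)$. Then $d_1(x)=\min_j\pr{(0,n_j)}{f}$ differs from $\pr{(0,0)}{f}=0$, so Lemma~\ref{lemma: tensor} applies. As $\nu_1$ and $\nu_2$ are multiplicative, for $e=(u,v)$ and $e'=(u',v')$ in $\E$ it gives
\[
\nu(b_eb_{e'})=\nu_1(b_ub_{u'})+\nu_2(b_vb_{v'})=\nu(b_e)+\nu(b_{e'}).
\]
Let $h=\sum\lambda_eb_e$ and $h'=\sum\lambda'_eb_e$ be non-zero. By genericity each has exactly one term of least value. Hence so does $hh'=\sum_{e,e'}\lambda_e\lambda'_{e'}b_eb_{e'}$, and $\nu(hh')=\nu(h)+\nu(h')$ by the ultrametric principle. In particular $hh'\ne0$, so $\Aa_\E$ is a domain. The continuous functions $\fv_\E(hh')$ and $\fv_\E(h)+\fv_\E(h')$ agree on a dense set, so they are equal. This proves (1).

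For (2), every $\pr{e}{\cdot}=\fv_\E(b_e)$ is a value. The domain $\Aa_\E$ is finitely generated by Lemma~\ref{lemma: monomials}(2), hence Noetherian. It remains to find its dimension. We use two standard consequences of Noether normalization for finitely generated algebras over a field: dimension is additive under tensor products, and for a domain it equals the transcendence degree.

By Lemma~\ref{lemma: monomials}(1), $\zeta$ is a unit of $\Aa_{\MM_1}$ and $\Aa_{\PP_1}[\zeta^{-1}]=\Aa_{\MM_1}$. So $\Aa_{\PP_1}$ and $\Aa_{\NN_2}$ have transcendence degrees $r_1$ and $r_2$ over $\K$. By \eqref{eq: polynomial}, $\K[t]$ embeds in both, and hence in the free $\Aa_{\NN_2}$-module $\Aa_\E$. Inverting the non-zero elements of $\K[t]$ turns $\Aa_\E$ into the tensor product over $\K(t)$ of two finitely generated domains of dimensions $r_1-1$ and $r_2-1$. Thus the fraction field of $\Aa_\E$ has transcendence degree $r_1+r_2-2$ over $\K(t)$, and $\dim\Aa_\E=r_1+r_2-1$.

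Claim (3) holds by the definition of $\fv_\E$, and the statement for $\F$ follows by symmetry.
\end{proof}

\section{Examples and a further question}\label{sec: examples}

\begin{example}
Let $\PP_1$ and $\PP_2$ be the positive orthants for the ordinary lattices $\Z^{r_1}$ and $\Z^{r_2}$. As observed in \cite[Section 5]{EHM-cone}, this choice recovers the family of \cite[Section 8]{EHM-PL}. Here $\E=\{(u,v)\mid\min_iu_i=0\}$, and \eqref{eq: pairing} reads
\[
\pr{(u,v)}{(y,x)}=u\cdot x+y\cdot v+\Big(\sum_ix_i\Big)\Big(\sum_jv_j\Big).
\]
To add in the $j$-th chart, one adds coordinatewise, subtracts $k=\min_i(u_i+u'_i)$ from every coordinate of $u+u'$, and carries $k$ to the $j$-th coordinate of $v+v'$. In the algebra
\[
\Aa_\E=\K[X_1,\dots,X_{r_1},T_1^{\pm1},\dots,T_{r_2}^{\pm1}]/(X_1\cdots X_{r_1}-T_1-\dots-T_{r_2}),
\]
this amounts to replacing $X_1\cdots X_{r_1}$ by the single term $T_j$.
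\end{example}

\begin{example}
We used (P-1) only to know that the inner normals are distinct, and we used $W$ only through the equation $\fv_2(W)=\Psi_2$. The proofs therefore allow redundant normals satisfying (P-2), and arbitrary non-zero coefficients in $W$. For instance, let all four lattices be $\Z^2$, let $\PP_1$ be the positive quadrant, and define $\PP_2$ by the normals $(j,1)$ for $0\le j\le\ell$, where $\ell\ge1$ and $g_2=(0,1)$. For any $\lambda_0,\dots,\lambda_\ell\in\K^*$ we obtain the detropicalization
\[
\K[X_1,X_2,Z^{\pm1},T^{\pm1}]/\big(X_1X_2-T(\lambda_0+\lambda_1Z+\dots+\lambda_\ell Z^\ell)\big).
\]
\end{example}

\begin{question}
Suppose the inner normals of each cone are divided into $k$ groups, as in a nef-partition. Under which conditions does amalgamation over $\Z^k$ give a strict dual pair, detropicalized by tensor products over $\K[t_1,\dots,t_k]$?
\end{question}

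\begin{thebibliography}{9}

\bibitem{CEHM}
A.~Cook, L.~Escobar, M.~Harada, and C.~Manon, \emph{Gorenstein-Fano polytopes and compactifications of rank 2 polyptych lattices}, arXiv:2408.01788.

\bibitem{EHM-PL}
L.~Escobar, M.~Harada, and C.~Manon, \emph{Geometric families of degenerations from mutations of polytopes}, arXiv:2408.01785. Numbering as cited in \cite{EHM-cone}.

\bibitem{EHM-cone}
L.~Escobar, M.~Harada, and C.~Manon, \emph{A construction of polyptych lattices via a pair of Gorenstein PL cones}, arXiv:2609.32549.

\bibitem{FH}
N.~Fujita and A.~Higashitani, \emph{Polyptych lattices and marked chain-order polytopes}, arXiv:2603.21588.

\bibitem{MY}
C.~Manon and J.~J.~Yang, \emph{Tropical geometry and Newton-Okounkov cones for Grassmannian of planes from compactifications}, arXiv:1806.06817.

\bibitem{Oda}
T.~Oda, \emph{Geometry of tropical mutation surfaces with a single mutation}, arXiv:2510.11991.

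\end{thebibliography}

\end{document}
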